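\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\nint}[1]{\lfloor #1 \rceil}
\newcommand{\fp}[1]{\langle #1 \rangle}
\newcommand{\fpa}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title[Multiplication from quadratic generalised polynomials]
{A short definition of multiplication from quadratic generalised polynomials}
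\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Konieczny's theorem that Presburger arithmetic
extended by $\nint{\beta n\nint{\alpha n}}$ is undecidable, by writing down a
formula which defines multiplication.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}
The first-order theory of $(\ZZ;<,+)$, known as Presburger arithmetic, is
decidable, while that of $(\ZZ;<,+,\times)$ is not \cite{TMR}. Adjoining a
single function can lead to either outcome. Semenov \cite{Semenov} proved that
decidability survives for $2^n$. It is lost for $n^2$, because
$(x+y)^2-x^2-y^2=2xy$. For a function which is only approximately quadratic,
the same expression yields an approximate product, and the problem is to
recover the exact one.

Konieczny \cite{Konieczny} studied this problem for \emph{generalised
polynomials}, the sequences obtained from real polynomials by sums, products
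and rounding. His main theorem gives undecidability for
$\nint{\beta n\nint{\alpha n}}$, where $\beta\neq0$ and $\alpha$ is neither
rational nor quadratic. The proof defines, in turn, smallness of $\alpha n$
modulo $1$, a restricted divisibility relation, progressions on which the
sequence is a polynomial, and a partial multiplication on those progressions.
It draws on Leibman's results on the distribution of generalised polynomials
\cite{Leibman} and on the unsolvability of Hilbert's tenth problem. We know of
no other proof in the literature.

In later work, Brown and Konieczny \cite{BK} treated rounded Hardy field
functions by means of Taylor approximation, and Karimov, Nieuwveld and Ouaknine
\cite{KNO} treated linear recurrences and several arithmetic functions by
simulating counter machines. The condition on $\alpha$ had appeared earlier in
a theorem of Hieronymi and Tychonievich \cite{HT}, who showed that for such
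$\alpha$ multiplication is definable in $(\RR;<,+,\ZZ,x\mapsto\alpha x)$. None
of these results is used below.

\subsection{New results}
We reprove the main theorem of \cite{Konieczny}, and strengthen its conclusion
from undecidability to definability of multiplication.

\begin{alphatheorem}\label{thm:A}
Let $\alpha$ be a real number with $1,\alpha,\alpha^2$ linearly independent
over $\QQ$, let $\beta$ be a non-zero real number, and put
\[
  g(n)=\nint{\beta n\nint{\alpha n}}\qquad(n\in\ZZ).
\]
Then multiplication is definable in $(\ZZ;<,+,g)$, by a formula which does not
depend on $\alpha$ or $\beta$. In particular, the first-order theory of this
structure is undecidable.
\end{alphatheorem}

The formula is \eqref{eq:mu} below. The only outside fact needed to verify it
is that the multiples of an irrational number are dense modulo $1$. In
Remark~\ref{rem:quadratic} we extend the definability of multiplication to
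every $\alpha$ with $\alpha^2\notin\QQ$.

The second theorem of \cite{Konieczny} concerns a bounded sequence. It plays no
part in the proof of Theorem~\ref{thm:A}, but it too has a short proof, which
weakens the original hypothesis $\alpha\notin\QQ+\QQ\rho$ to $\alpha\notin\QQ$.

\begin{alphatheorem}\label{thm:B}
Let $\alpha$ be irrational, let $0<\rho<1/4$, and let $g\colon\ZZ\to\{0,1\}$ be
the indicator function of $\{n\in\ZZ:\fpa{\alpha n^2}<\rho\}$. Then
multiplication is definable in $(\ZZ;<,+,g)$. In particular, the first-order
theory of this structure is undecidable.
\end{alphatheorem}

\subsection{Proof outline}
For Theorem~\ref{thm:A}, we represent an integer $n$ by the real number
$\lambda(n)=\alpha n+\nint{\alpha n}$. The proof rests on the equivalence
\begin{equation}\label{eq:idea}
  c=ab\quad\Longleftrightarrow\quad
  \lambda(a)\lambda(b)-\lambda(1)\lambda(c)=\lambda(d)
  \ \text{ for some }d\in\ZZ.
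\end{equation}
To pass from right to left, compare coefficients of $\alpha^2$. To pass from
left to right, regard each $\lambda(n)$ as a linear polynomial evaluated at
$\alpha$, and evaluate at $-\alpha$ instead. This is carried out in
Section~\ref{sec:mult}.

In Section~\ref{sec:A} we express the right side of \eqref{eq:idea} in terms of
$g$. When $m$ is large and $\fpa{\alpha m}$ is small, $g(m+n)-g(m)$ is close to
$\beta\lambda(n)m$. The approximate product of two such numbers has a main term
of order $m^2$ and an error $O(m)$. Letting $m\to\infty$ therefore tests a
quadratic relation between the $\lambda(n)$ exactly.

Two ingredients have precedents. Discrete derivatives of $g$ are the basic tool
of \cite{Konieczny}, and the ratio $\lambda(n')/\lambda(n)$ occurs there in
Section~3.4. Evaluation at $-\alpha$ imitates Galois conjugation: for quadratic
irrationals, the fact that a product of numbers with small conjugates has a
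small conjugate lies behind the associativity of Fibonacci multiplication and
related operations; see \cite{Arnoux,FPS}.

For Theorem~\ref{thm:B}, proved in Section~\ref{sec:B}, we keep the plan of
\cite[Section~4]{Konieczny}: use pairs of approximate periods of $g$ to compare
$\alpha x^2$ with $\alpha y^2$ modulo $1$, and then define divisibility. The
saving is that we compare at one fixed precision only. This suffices because we
define divisibility by induction over a definable family of sets, a device
taken from Julia Robinson's definition of $\ZZ$ in $\QQ$ \cite{Robinson}.

\subsection{Future directions}
Konieczny conjectures that undecidability holds for all generalised polynomials
$g\colon\ZZ\to\ZZ$ with $\liminf_{n\to\infty}\abs{g(n)}/n^2>0$. Our argument
uses the particular shape of $g$ and does not settle this. In another
direction, the formula \eqref{eq:mu} has only one universal quantifier, which
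suggests the following problem.

\begin{question}
For $g$ as in Theorem~\ref{thm:A}, does multiplication always have an
existential definition in $(\ZZ;<,+,1,g)$?
\end{question}

\subsection*{Notation}
We write $\NN=\{1,2,\dots\}$. For real $x$, the nearest integer is
$\nint{x}=\lfloor x+1/2\rfloor$, and we put $\fp{x}=x-\nint{x}$ and
$\fpa{x}=\abs{\fp{x}}$. Definable means first-order definable without
parameters. Since $0$, $1$, subtraction and absolute value are definable in
$(\ZZ;<,+)$, we use them freely in formulas.

\section{Multiplication}\label{sec:mult}

Let $\alpha$ be as in Theorem~\ref{thm:A}. We prove a version of
\eqref{eq:idea} which is homogeneous and tolerates a shift inside the rounding.
For $n\in\ZZ$ and $t\in[-1/2,1/2]$, let
\[
  \ell_{n,t}(X)=nX+\nint{\alpha n+t}\in\ZZ[X].
\]
To integers $a,b,c,d,s$ we attach the polynomials
\begin{equation}\label{eq:p}
  p_t=\ell_{a,t}\,\ell_{b,t}-\ell_{1,t}\,\ell_{c,t}
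      -(\ell_{2s,t}-2\ell_{s,t})\,\ell_{d,t}\in\ZZ[X].
\end{equation}

\begin{lemma}\label{lem:alg}
Let $a,b,c\in\ZZ$.
\begin{enumerate}
\item\label{it:yes} If $c=ab$, then there are $d,s\in\ZZ$ such that $p_t=0$ for
all $t$ sufficiently close to $0$.
\item\label{it:no} If $c\neq ab$, then $\inf_t\abs{p_t(\alpha)}>0$ for all
$d,s\in\ZZ$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:yes} Write $\ell_n=\ell_{n,0}$. As $\alpha$ is irrational,
$\abs{\ell_n(-\alpha)}=\fpa{\alpha n}<1/2$ for every $n$. Since $c=ab$, the
quadratic terms of $\ell_a\ell_b$ and $\ell_1\ell_c$ agree, so
\[
  \ell_a\ell_b-\ell_1\ell_c=dX+e\qquad\text{for some }d,e\in\ZZ.
\]
Substituting $X=-\alpha$ gives $\abs{e-\alpha d}<1/4+1/4$. Hence
$e=\nint{\alpha d}$, that is, $dX+e=\ell_d$. By density we can choose $s$ with
$1/4<\fp{\alpha s}<1/2$. Then $\ell_{2s}-2\ell_s=1$, and so $p_0=0$. Finally,
$\ell_{n,t}=\ell_n$ when $\abs{t}<1/2-\fpa{\alpha n}$, so $p_t=p_0$ for small
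$t$.

\ref{it:no} The polynomial $\ell_{2s,t}-2\ell_{s,t}$ is constant, so $p_t$ is
quadratic with leading coefficient $ab-c\neq0$. By the independence of
$1,\alpha,\alpha^2$ we have $p_t(\alpha)\neq0$. As $t$ ranges over
$[-1/2,1/2]$, only finitely many polynomials $p_t$ occur.
\end{proof}

For example, when $\alpha=\sqrt[3]{2}$, the product $2\cdot3=6$ is witnessed by
\[
  \ell_2\ell_3-\ell_1\ell_6=(2X+3)(3X+4)-(X+1)(6X+8)=3X+4=\ell_3.
\]

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Setup}
Let $\alpha,\beta,g$ be as in Theorem~\ref{thm:A}; implied constants may depend
on $\alpha$ and $\beta$. We use two definable operations:
\[
  D_n(m)=g(m+n)-g(m),\qquad B(x,y)=g(x+y)-g(x)-g(y).
\]

\subsection{Differentiation}
Replace each $\ell_{n,t}$ in \eqref{eq:p} with $D_n=D_n(m)$ and each product
with $B$. The result is
\[
  T(m)=B(D_a,D_b)-B(D_1,D_c)-B(D_{2s}-2D_s,\,D_d),
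\]
a definable function of $a,b,c,d,s$ and $m$.

\begin{lemma}\label{lem:asymp}
Fix $n,a,b,c,d,s\in\ZZ$. For $m\in\NN$ and $t=\fp{\alpha m}$ we have
\begin{align}
  D_n(m)&=\beta\,\ell_{n,t}(\alpha)\,m+O(1),\label{eq:D}\\
  T(m)&=2\alpha\beta^3\,p_t(\alpha)\,m^2+O(m),\label{eq:T}
\end{align}
where the implied constants may depend on the fixed integers but not on $m$.
\end{lemma}

\begin{proof}
Since $\nint{\alpha(m+n)}-\nint{\alpha m}=\nint{\alpha n+t}$, we have
\begin{align*}
  D_n(m)&=\beta m\nint{\alpha n+t}+\beta n\nint{\alpha(m+n)}+O(1)\\
        &=\beta m\bigl(\nint{\alpha n+t}+\alpha n\bigr)+O(1),
\end{align*}
which is \eqref{eq:D}. Next, $g(x)=\alpha\beta x^2+O(\abs{x})$ for all
$x\in\ZZ$, whence
\[
  B(x,y)=2\alpha\beta xy+O(\abs{x}+\abs{y}).
\]
Thus, if $x=\beta um+O(1)$ and $y=\beta vm+O(1)$ with $u,v$ bounded, then
$B(x,y)=2\alpha\beta^3uv\,m^2+O(m)$. By \eqref{eq:D} this applies to each of
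the three terms of $T(m)$, and \eqref{eq:T} follows.
\end{proof}

\subsection{Multiplicative triples}
It remains to say that $T(m)=O(m)$ along some sequence $m\to\infty$. We use
$D_h(m)$ as the linear bound, and define
\begin{equation}\label{eq:mu}
  \mu(a,b,c):\qquad
  (\exists\,d,s,h)\ (\forall\,M)\ (\exists\,m>M)\quad
  \abs{T(m)}\leq\abs{D_h(m)}.
\end{equation}

\begin{proposition}\label{prop:mu}
For $a,b,c\in\ZZ$, the formula $\mu(a,b,c)$ holds if and only if $c=ab$.
\end{proposition}

\begin{proof}
Suppose that $c\neq ab$, and take any $d,s,h$. By
Lemma~\ref{lem:alg}\ref{it:no} and \eqref{eq:T}, we have
$\abs{T(m)}/m\to\infty$ as $m\to\infty$. On the other hand, $D_h(m)=O(m)$ by
\eqref{eq:D}. So $\mu(a,b,c)$ fails.

Suppose that $c=ab$, and take $d,s$ from Lemma~\ref{lem:alg}\ref{it:yes}. By
density, there are infinitely many $m\in\NN$ for which $t=\fp{\alpha m}$ is so
close to $0$ that $p_t=0$. By \eqref{eq:T}, all these $m$ satisfy
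$\abs{T(m)}\leq Cm$ for some constant $C$. Choose $h\in\NN$ with
$\abs{\beta}(2\abs{\alpha}h-1)>C$. Since
$\abs{\ell_{h,t}(\alpha)-2\alpha h}\leq1$, it follows from \eqref{eq:D} that
$\abs{D_h(m)}\geq Cm$ for all large $m$. So $\mu(a,b,c)$ holds.
\end{proof}

Using $\mu$, every sentence about $(\ZZ;<,+,\times)$ translates effectively
into an equivalent sentence about $(\ZZ;<,+,g)$. The theory of the former
structure is undecidable, so Theorem~\ref{thm:A} is proved.

\begin{remark}\label{rem:quadratic}
Multiplication is also definable when $\alpha$ is a quadratic irrational with
$\alpha^2\notin\QQ$. In that case the monic minimal polynomial $f$ of $\alpha$
satisfies $f(-\alpha)\neq0$. The proof that $c=ab$ implies $\mu(a,b,c)$ used
only the irrationality of $\alpha$. Conversely, if $\mu(a,b,c)$ holds, then by
\eqref{eq:T} there are $d,s$ for which one of the finitely many polynomials
$p_t$ vanishes at $\alpha$. This polynomial equals $(ab-c)f$. Since
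$\abs{\ell_{n,t}(-\alpha)}\leq1$ for all $n$, we have
$\abs{p_t(-\alpha)}\leq5$, and so $\abs{ab-c}\leq5/\abs{f(-\alpha)}$. Fix an
integer $q$ above this bound. The condition $c\equiv ab\pmod q$ depends only on
the residues of $a,b,c$, so it is definable in $(\ZZ;<,+)$. Its conjunction
with $\mu$ defines multiplication.
\end{remark}

\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Setup}
Now let $\alpha,\rho,g$ be as in Theorem~\ref{thm:B}, and let $I$ be the arc
$(-\rho,\rho)$ in $\RR/\ZZ$. We use Weyl's theorem \cite{Weyl} in the following
form. If every non-trivial integer combination of real polynomials
$f_1,\dots,f_k$ has an irrational coefficient other than its constant term,
then $(f_1(n),\dots,f_k(n))_{n\in\NN}$ visits each non-empty open subset of
$(\RR/\ZZ)^k$ infinitely often. This applies in particular to
$(2\alpha n,\alpha n^2)$.

We also note that for a non-empty open arc $J$ of length less than $1$,
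\begin{equation}\label{eq:arc}
  J+u\subseteq\overline{J}\quad\Longrightarrow\quad u=0\text{ in }\RR/\ZZ.
\end{equation}
Indeed, $\overline{J}+u$ and $\overline{J}$ are then nested arcs of equal
length, so they have the same midpoint.

\subsection{Small fractional parts}
Approximate periods of $g$ are described by the formula
\[
  \pi(h,L):\qquad(\forall\,i)\quad
  \bigl(1\leq i\leq L\wedge g(i)=1\bigr)\Rightarrow g(h+i)=1.
\]

\begin{lemma}\label{lem:pi}
For each $L$, the formula $\pi(h,L)$ holds whenever $\fpa{2\alpha h}$ and
$\fpa{\alpha h^2}$ are sufficiently small. Conversely, if $\pi(h_L,L)$ holds
for every $L\in\NN$, then $\fpa{2\alpha h_L}\to0$.
\end{lemma}

\begin{proof}
The first claim holds because $I$ is open and
$\alpha(h+i)^2=\alpha i^2+2\alpha hi+\alpha h^2$. For the second, let
$(\theta,\gamma)$ be a limit point of $(2\alpha h_L,\alpha h_L^2)$ in
$(\RR/\ZZ)^2$. By compactness it suffices to show that $\theta=0$. For all
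$i\in\NN$,
\[
  \alpha i^2\in I\quad\Longrightarrow\quad
  \alpha i^2+\theta i+\gamma\in\overline{I}.
\]
Let $j\in\{0,1\}$. The points $(\alpha i^2,\theta i)$ come arbitrarily close to
each point of $I\times\{\theta j\}$. For irrational $\theta$ this is Weyl's
theorem; for $\theta$ with denominator $q$, take $i=qn+j$ and apply Weyl's
theorem to $\alpha(qn+j)^2$. Hence $I+\theta j+\gamma\subseteq\overline{I}$. By
\eqref{eq:arc} we get $\gamma=\theta+\gamma=0$, so $\theta=0$.
\end{proof}

If $z$ is a sum of two approximate periods, then $2\alpha z$ is small modulo
$1$ while $\alpha z^2$ is unconstrained. We exploit this through the formula
\begin{multline*}
  \nu(x,y):\qquad(\forall\,L)\ (\exists\,h,h')\quad
  \pi(h,L)\wedge\pi(h',L)\\
  {}\wedge g(x+h+h')=g(y+h+h')=1.
\end{multline*}

\begin{lemma}\label{lem:nu}
The formula $\nu(x,y)$ is true if $\fpa{\alpha(x^2-y^2)}<2\rho$, and false if
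$\fpa{\alpha(x^2-y^2)}>2\rho$.
\end{lemma}

\begin{proof}
Write $z=h+h'$. If $g(x+z)=g(y+z)=1$, then
\[
  \fpa{\alpha(x^2-y^2)+2\alpha z(x-y)}<2\rho.
\]
Letting $L\to\infty$ and using Lemma~\ref{lem:pi}, we see that $\nu(x,y)$
implies $\fpa{\alpha(x^2-y^2)}\leq2\rho$.

Now suppose that $\fpa{\alpha(x^2-y^2)}<2\rho$, and choose $\gamma\in[0,1)$
such that $\alpha x^2+\gamma$ and $\alpha y^2+\gamma$ lie in $I$. Fix $L$ and
let $0<\e<1$. By Weyl's theorem we can choose first $h>1/\e$ and then $h'$ so
that
\[
  \fpa{2\alpha h},\ \fpa{\alpha h^2},\ \fpa{\alpha h'^2}<\e,
  \qquad\fpa{2\alpha h'-\gamma/h}<\e/h.
\]
Then $\fpa{2\alpha h'}<2\e$ and $\fpa{2\alpha hh'-\gamma}<\e$, so
$\fpa{2\alpha z}<3\e$ and $\fpa{\alpha z^2-\gamma}<3\e$. For small enough $\e$,
it follows that $\alpha(x+z)^2$ and $\alpha(y+z)^2$ lie in $I$, and
Lemma~\ref{lem:pi} gives $\pi(h,L)$ and $\pi(h',L)$.
\end{proof}

\subsection{Divisibility}
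Consider the definable family of sets $S_m=\{x\in\ZZ:\nu(m+x,x)\}$, and the
formula
\[
  \delta(k,n):\qquad(\forall\,m)\quad
  \bigl(0\in S_m\ \wedge\ (S_m\cap[0,n])+k\subseteq S_m\bigr)
  \Rightarrow n\in S_m.
\]

\begin{lemma}\label{lem:delta}
For $k,n\in\NN$, the formula $\delta(k,n)$ holds if and only if $k\mid n$.
\end{lemma}

\begin{proof}
If $k\mid n$, then $\delta(k,n)$ follows by induction along $0,k,2k,\dots,n$.

Suppose that $k\nmid n$. By \eqref{eq:arc} with $J=(-2\rho,2\rho)$, the open
set of $\gamma\in\RR/\ZZ$ with $\fpa{\gamma}<2\rho<\fpa{\gamma+n/k}$ is
non-empty. Avoiding finitely many points, choose $\gamma$ in this set so that
$\fpa{\gamma+x/k}\neq2\rho$ for all $x\in\ZZ$. By Weyl's theorem we can make
$(2\alpha m,\alpha m^2)$ as close to $(1/k,\gamma)$ as we please. Since
$\alpha((m+x)^2-x^2)=\alpha m^2+2\alpha mx$, Lemma~\ref{lem:nu} then gives
\[
  x\in S_m\quad\Longleftrightarrow\quad\fpa{\gamma+x/k}<2\rho
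  \qquad(0\leq x\leq n+k).
\]
The right side has period $k$, holds at $x=0$ and fails at $x=n$. So
$\delta(k,n)$ is false.
\end{proof}

The last step is classical \cite{Robinson}. Divisibility on $\NN$ defines least
common multiples, and $n^2=\operatorname{lcm}(n,n+1)-n$ for $n\in\NN$. Squaring
is therefore definable on $\ZZ$, and hence so is multiplication. This proves
Theorem~\ref{thm:B}.

\end{document}
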